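\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{defin}[teor]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[teor]{Example}
\newtheorem{oss}[teor]{Remark}

\newcommand{\Star}{\mathrm{Star}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title[Splitting families and star operations]{Splitting families of overrings and the number of star operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Star operations, flat overrings, Jaffard families, finite character, $h$-local domains}
\subjclass[2020]{13A15, 13B30, 13G05}

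\begin{document}

\begin{abstract}
We characterize the families $\Theta$ of flat overrings of an integral domain $R$ for which localization identifies the set $\Star(R)$ of star operations on $R$ with the product of the sets $\Star(T)$, $T\in\Theta$. These families need not be independent or locally finite. Among independent families, they are exactly the Jaffard families; for any other complete independent family of flat overrings, the product misses at least $2^{2^{\aleph_0}}$ star operations. We then prove that a domain with fewer than $2^{\aleph_0}$ star operations has finite character and admits a Jaffard family reducing $\Star(R)$ to a semilocal overring, and that a domain with at most three star operations is $h$-local. All three bounds are optimal.
\end{abstract}

\maketitle

\section{Introduction}
The size of the set $\Star(R)$ of star operations on an integral domain $R$ is closely tied to the way $R$ is assembled from its localizations. Heinzer \cite{heinzer} proved that a domain with only one star operation is $h$-local. Houston, Mimouni and Park \cite{twostar,hmp-noeth,hmp-closed} characterized the integrally closed domains for which $\Star(R)$ is finite, and reduced the Noetherian case to one-dimensional local rings. Spirito \cite[Theorem 5.4]{starloc} gave a general framework for such reductions, by showing that localization induces an order isomorphism
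\begin{equation}\label{eq:product}
\Star(R)\simeq\prod_{T\in\Theta}\Star(T)
\end{equation}
whenever $\Theta$ is a \emph{Jaffard family}, that is, a complete, independent and locally finite family of flat overrings. Related decompositions were later obtained for semistar operations on semilocal Pr\"ufer domains \cite{semilocal}, for operations of finite type on one-dimensional domains of finite character \cite{mimouni}, and for stable semistar operations over \emph{pre-Jaffard families}, in which local finiteness is weakened to compactness \cite{derived}. For the whole of $\Star(R)$, we know of no result going beyond Jaffard families, and of no converse.

In this paper we find the exact range of validity of \eqref{eq:product}. Theorem \ref{teor:splitting} gives necessary and sufficient conditions on an arbitrary family of flat overrings, and neither independence nor local finiteness is among them. When colon ideals commute with extension to the members of a complete family $\Theta$, as they do for Jaffard families and over Noetherian domains, the conditions say precisely that $TS$ is a divisorial domain for all distinct $T,S\in\Theta$. For example, \eqref{eq:product} holds for the localizations of $\Z[X]$ at its maximal ideals. For independent families, on the other hand, we show that Spirito's theorem has a converse, in which flatness, completeness and local finiteness are all conclusions (Theorem \ref{teor:converse}). Moreover, dropping local finiteness alone always produces at least $2^{2^{\aleph_0}}$ star operations outside the product (Theorem \ref{teor:gap}). In particular, \eqref{eq:product} fails for every pre-Jaffard family that is not a Jaffard family.

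Finally, we turn to domains with few star operations, for which the existence of a suitable Jaffard family need not be assumed. If $R$ is any domain with $|\Star(R)|<2^{\aleph_0}$, then $R$ has a canonical Jaffard family consisting of local divisorial domains and at most one further member, which is semilocal (Theorem \ref{teor:few}). This frees the reductions of Houston, Mimouni and Park to finitely many maximal ideals from the integrally closed and Noetherian hypotheses, and it extends Heinzer's theorem to all domains with at most three star operations.

\section{Preliminaries and notation}
Throughout, $R$ is an integral domain that is not a field, $K$ is its quotient field, and $\F(R)$ is the set of its nonzero fractional ideals. We write $(I:J):=\{u\in K\mid uJ\subseteq I\}$ and $(I:_Ry):=\{r\in R\mid ry\in I\}$. We set $\cc:=2^{\aleph_0}$, and ``almost all'' means ``all but finitely many''.

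A \emph{star operation} is a closure operation $I\mapsto I^\ast$ on $\F(R)$ such that $R^\ast=R$ and $(uI)^\ast=uI^\ast$ for all nonzero $u\in K$. It is determined by its closed ideals. The set $\Star(R)$ is ordered by pointwise inclusion, and infima are pointwise intersections. Its minimum is the identity $d$, and its maximum is $v\colon I\mapsto(R:(R:I))$. The corresponding operations on an overring $T$ are denoted by $d^{(T)}$ and $v^{(T)}$. The $v$-closed ideals are called \emph{divisorial}, and a domain is \emph{divisorial} if $d=v$; fields count as divisorial. If a maximal ideal $M$ is divisorial, then $(R:M)\neq R$, and $M=(R:_Rz)$ for every $z\in(R:M)\setminus R$. Otherwise $(R:M)=R$.

For $A\in\F(R)$, we denote by $\gen{A}$ the star operation
\begin{equation*}
I\longmapsto I^{\gen{A}}:=I^v\cap(A:(A:I));
\end{equation*}
closures of this kind are standard, see for instance \cite{hhp}. Since $I^{\gen{A}}$ is the intersection of the ideals of the form $wR$ or $wA$ that contain $I$, the operation $\gen{A}$ is the largest one for which $A$ is closed. Explicitly, $z\in I^{\gen{A}}$ if and only if $z\in I^v$ and $uz\in A$ for every $u\in K$ with $uI\subseteq A$.

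An ideal $I$ of $R$ \emph{survives} in an overring $T$ if $IT\neq T$. Suppose that $T$ is flat. Then extension to $T$ commutes with finite intersections of submodules of $K$; in particular, $y\in T$ if and only if $(R:_Ry)T=T$. Every fractional ideal of $T$ is extended from one of $R$. A prime $P$ survives in $T$ if and only if $T\subseteq R_P$, and these $R_P$ are the localizations of $T$ at its primes \cite{richman}. Following \cite[Definition 3.1]{starloc}, $\ast\in\Star(R)$ is \emph{extendable} to $T$ if $IT=JT$ implies $I^\ast T=J^\ast T$ for $I,J\in\F(R)$. In this case $\ast_T\colon IT\mapsto I^\ast T$ is a star operation on $T$.

A family $\Theta$ of overrings of $R$ is:
\begin{itemize}
\item \emph{complete} if $I=\bigcap_{T\in\Theta}IT$ for every $I\in\F(R)$;
\item \emph{independent} if $K\notin\Theta$ and $TS=K$ for all distinct $T,S\in\Theta$;
\item \emph{locally finite} if each nonzero $x\in R$ is a unit in almost all $T\in\Theta$.
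\end{itemize}
A family of flat overrings is complete if and only if every maximal ideal survives in some member. A \emph{Jaffard family} is a family of flat overrings with all three properties; this agrees with the original definition of \cite[Section 6.3]{fhl} by \cite[Proposition 4.3]{starloc}. The domain $R$ has \emph{finite character} if $\{R_M\mid M\in\Max(R)\}$ is locally finite, and it is \emph{$h$-local} if this family is a Jaffard family.

Every family $\Theta$ of overrings with intersection $R$ gives an order-preserving map
\begin{equation*}
\rho_\Theta\colon\prod_{T\in\Theta}\Star(T)\longrightarrow\Star(R),
\end{equation*}
which sends $(\sharp^{(T)})_{T\in\Theta}$ to the operation $I\mapsto\bigcap_{T\in\Theta}(IT)^{\sharp^{(T)}}$. If the members of $\Theta$ are flat and $\ast$ is extendable to all of them, we put $\lambda_\Theta(\ast):=(\ast_T)_{T\in\Theta}$. If, moreover, $\Theta$ is complete, then $I^\ast=\bigcap_T I^\ast T$ for every $I$, that is,
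\begin{equation}\label{eq:rholambda}
\rho_\Theta(\lambda_\Theta(\ast))=\ast.
\end{equation}

\section{Splitting families}
We first give a name to the conclusion of \cite[Theorem 5.4]{starloc}.

\begin{defin}
A family $\Theta$ of flat overrings with intersection $R$ is a \emph{splitting family} if every star operation on $R$ is extendable to every $T\in\Theta$, and $\lambda_\Theta$ and $\rho_\Theta$ are mutually inverse bijections.
\end{defin}

Both maps are then order isomorphisms. In this language, the cited theorem states that every Jaffard family is a splitting family.

\begin{teor}\label{teor:splitting}
A family $\Theta$ of flat overrings of $R$ is a splitting family if and only if it is complete and the following conditions hold for all $A,I\in\F(R)$:
\begin{enumerate}[(a)]
\item\label{cond:a} $\bigl(I^v\cap(A:(A:I))\bigr)T=(IT)^{v^{(T)}}\cap(AT:(AT:IT))$ for every $T\in\Theta$;
\item\label{cond:b} $I^v\subseteq ITS$ for all distinct $T,S\in\Theta$.
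\end{enumerate}
Moreover, \ref{cond:a} alone implies that every star operation is extendable to every $T\in\Theta$.
\end{teor}
\begin{proof}
Condition \ref{cond:a} reads $I^{\gen{A}}T=(IT)^{\gen{AT}}$, where $\gen{AT}$ is formed over $T$. For $A=R$, it gives $I^vT=(IT)^{v^{(T)}}$.

Suppose that $\Theta$ is a splitting family. It is complete because $d=\rho_\Theta(\lambda_\Theta(d))$. An ideal $A$ is $\ast$-closed if and only if each $AT$ is $\ast_T$-closed. Hence the order isomorphism $\lambda_\Theta$ sends the largest operation closing $A$ to the largest tuple closing every $AT$. Thus $\gen{A}_T=\gen{AT}$, which is \ref{cond:a}. Given $T\neq S$, there is a star operation $\ast$ with $\ast_T=v^{(T)}$ and $\ast_S=d^{(S)}$. Then $I^vTS=I^\ast TS=ITS$, and \ref{cond:b} follows.

Now assume \ref{cond:a}. Let $\ast\in\Star(R)$, suppose that $IT=JT$, and set $A:=I^\ast$. Since $\ast\leq\gen{A}$ and $JT\subseteq AT$, we have
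\begin{equation*}
J^\ast T\subseteq J^{\gen{A}}T=(JT)^{\gen{AT}}\subseteq AT=I^\ast T.
\end{equation*}
By symmetry, $\ast$ is extendable to $T$.

Assume in addition that $\Theta$ is complete and satisfies \ref{cond:b}. By \eqref{eq:rholambda}, it remains to prove that if $\ast=\rho_\Theta((\sharp^{(T)})_{T})$, then $I^\ast T=(IT)^{\sharp^{(T)}}$ for all $I$ and $T$. The inclusion $\subseteq$ is clear. For the other one, let $J:=IT\cap I^v$. Then $JT=IT$, while for $S\neq T$ flatness and \ref{cond:b} give $JS=ITS\cap I^vS=I^vS$. Therefore $J^\ast\supseteq(IT)^{\sharp^{(T)}}\cap I^v$. As $\ast$ is extendable to $T$,
\begin{equation*}
I^\ast T=J^\ast T\supseteq(IT)^{\sharp^{(T)}}\cap I^vT=(IT)^{\sharp^{(T)}}\cap(IT)^{v^{(T)}}=(IT)^{\sharp^{(T)}}.\qedhere
\end{equation*}
\end{proof}

The criterion becomes simpler when colon ideals localize.

\begin{cor}\label{cor:colon}
Let $\Theta$ be a family of flat overrings with intersection $R$, and suppose that
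\begin{equation}\label{eq:colon}
(I:J)T=(IT:JT)\quad\text{for all }I,J\in\F(R)\text{ and }T\in\Theta.
\end{equation}
Then the following are equivalent:
\begin{enumerate}[(i)]
\item $\Theta$ is a splitting family;
\item $\rho_\Theta$ is bijective;
\item $\Theta$ is complete, and $TS$ is divisorial for all distinct $T,S\in\Theta$.
\end{enumerate}
\end{cor}
\begin{proof}
Condition \ref{cond:a} follows from \eqref{eq:colon} and flatness, so $\lambda_\Theta$ is defined on all of $\Star(R)$. If $d$ is in the image of $\rho_\Theta$, then $\Theta$ is complete. Hence (i) and (ii) are equivalent by \eqref{eq:rholambda}.

We claim that \eqref{eq:colon} also holds for the flat overring $TS$. After multiplying $J$ by an element of $(ITS:JTS)$, it suffices to show that $J\subseteq ITS$ implies $1\in(I:J)TS$. Put $L:=J\cap IS$. Then $LT=JT$ and $LS\subseteq IS$, so that $1\in(L:J)T$ and $1\in(I:L)S$. The claim follows from $(I:L)(L:J)\subseteq(I:J)$.

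Consequently $I^vTS=(ITS)^{v^{(TS)}}$ for every $I$. Thus \ref{cond:b} holds if and only if each $TS$ is divisorial, and Theorem \ref{teor:splitting} applies.
\end{proof}

A Jaffard family satisfies \eqref{eq:colon} by \cite[Lemma 5.3]{starloc}, so Spirito's theorem is the case $TS=K$ of this corollary. The next case is of a different nature.

\begin{cor}\label{cor:noeth}
Let $R$ be Noetherian. A family $\Theta$ of flat overrings of $R$ is a splitting family if and only if it is complete and $R_P$ is a Gorenstein ring of dimension at most one for every prime $P$ that survives in two distinct members of $\Theta$.
\end{cor}
\begin{proof}
Formula \eqref{eq:colon} holds because $J$ is finitely generated. The ring $TS$ is Noetherian, and its localizations at primes are the $R_P$ with $P$ surviving in both $T$ and $S$. Finally, a Noetherian domain is divisorial if and only if these localizations are all Gorenstein of dimension at most one \cite{bass,matlis}.
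\end{proof}

\begin{ex}
Let $R$ be a two-dimensional Noetherian domain that is integrally closed or Gorenstein. A prime lying in two maximal ideals has height at most one, and so
\begin{equation*}
\Star(R)\simeq\prod_{M\in\Max(R)}\Star(R_M).
\end{equation*}
This applies to $\Z[X]$ and to $k[X,Y]$ (with $k$ a field), where the family of the $R_M$ is neither independent nor locally finite. For $k[X,Y,Z]$, the corresponding map $\rho_\Theta$ is not bijective, because of the prime $(X,Y)$.
\end{ex}

\begin{oss}
In Theorem \ref{teor:splitting}, condition \ref{cond:a} cannot be replaced by \eqref{eq:colon}. Let $V$ be a valuation domain with value group $\Z\times\Z$, ordered lexicographically, and let $P$ be its height-one prime. Both $V$ and $V_P$ are divisorial, so $\{V,V_P\}$ is a splitting family; however, $(V:V_P)V_P=P\neq V_P$. We do not know whether \eqref{eq:colon} is necessary when $\Theta=\{R_M\mid M\in\Max(R)\}$.
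\end{oss}

\section{Independent families}
In this section, overrings are not assumed to be flat. The divisorial case of the following lemma adapts an argument of Heinzer \cite{heinzer}.

\begin{lemma}\label{lemma:conductor}
Let $\Theta$ be a family of overrings with intersection $R$, and let $M$ be a maximal ideal such that $\gen{M}$ is in the image of $\rho_\Theta$. Then there is a $T\in\Theta$ such that $(R:B)\nsubseteq M$ for every $B\in\F(R)$ with $R\subseteq B\subseteq T$. Moreover, $T\subseteq R_M$.
\end{lemma}
\begin{proof}
Write $\gen{M}=\rho_\Theta((\sharp^{(T)})_T)$. If $M$ is divisorial, let $A:=R$ and choose $z\in(R:M)\setminus R$. Otherwise, let $A:=M$ and $z:=1$. In both cases $z\notin A=A^{\gen{M}}$, so there is a $T\in\Theta$ with $z\notin(AT)^{\sharp^{(T)}}$. If $R\subseteq B\subseteq T$, then $ABT=AT$, and hence $z\notin(AB)^{\gen{M}}$.

Suppose that $(R:B)\subseteq M$. If $M$ is divisorial, then $\gen{M}=v$ and $z\in(R:M)\subseteq B^v$, a contradiction. If $M$ is not divisorial, then $(R:M)=R$, so that
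\begin{equation*}
(M:MB)\subseteq(R:MB)=(R:B)\subseteq M.
\end{equation*}
This gives $1\in(MB)^{\gen{M}}$, again a contradiction.

For the last statement, take $B=R+tR$ with $t\in T$.
\end{proof}

\begin{teor}\label{teor:converse}
Let $\Theta$ be an independent family of overrings with intersection $R$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\Theta$ is a Jaffard family;
\item $\Theta$ is a splitting family;
\item $\rho_\Theta$ is surjective;
\item $\gen{M}$ is in the image of $\rho_\Theta$ for every $M\in\Max(R)$.
\end{enumerate}
\end{teor}
\begin{proof}
(i $\Longrightarrow$ ii) is \cite[Theorem 5.4]{starloc}, and (ii $\Longrightarrow$ iii $\Longrightarrow$ iv) are clear.

(iv $\Longrightarrow$ i) For each maximal ideal $M$, let $T(M)\subseteq R_M$ be the member of $\Theta$ given by Lemma \ref{lemma:conductor}. These inclusions show that $\Theta$ is complete. If $S\in\Theta$, then $SR_M=R_M$ when $S=T(M)$, and $SR_M\supseteq S\,T(M)=K$ otherwise. Thus $S$ is locally flat, hence flat.

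Let $x\in R$ be nonzero. For $T\in\Theta$, put $B_T:=T\cap x^{-1}R$ and $G_T:=(R:B_T)\subseteq R$. If $S\neq T$, then $B_TS=K\cap x^{-1}S=x^{-1}S$, and therefore $G_T\subseteq xS$. Since $G_{T(M)}\nsubseteq M$ for every $M$, there are $T_1,\ldots,T_n\in\Theta$ with $G_{T_1}+\cdots+G_{T_n}=R$. Hence $1\in xS$ for every $S\in\Theta\setminus\{T_1,\ldots,T_n\}$, and $\Theta$ is locally finite.
\end{proof}

\section{Families that are not locally finite}
We now measure how far $\rho_\Theta$ is from being surjective when only local finiteness fails. Star operations will be produced by the following device.

\begin{defin}
A family of pairs $(C_\alpha,z_\alpha)\in\F(R)\times K$, $\alpha\in\mathcal{A}$, is \emph{separated} if $z_\alpha\in C_\alpha^v\setminus C_\alpha$ for every $\alpha$ and, for all $\alpha\neq\beta$ and $u\in K$,
\begin{equation*}
uC_\alpha\subseteq C_\beta\quad\Longrightarrow\quad uz_\alpha\in C_\beta.
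\end{equation*}
\end{defin}

\begin{lemma}\label{lemma:separated}
Let $\{(C_\alpha,z_\alpha)\}_{\alpha\in\mathcal{A}}$ be an infinite separated family. As $\mathcal{B}$ ranges among the nonempty subsets of $\mathcal{A}$, the star operations $\ast_{\mathcal{B}}:=\inf\{\gen{C_\beta}\mid\beta\in\mathcal{B}\}$ are pairwise distinct. In particular, $|\Star(R)|\geq2^{|\mathcal{A}|}$.
\end{lemma}
\begin{proof}
By definition, $z_\alpha\in C_\alpha^{\gen{C_\beta}}\setminus C_\alpha$ whenever $\beta\neq\alpha$. Hence $C_\alpha$ is $\ast_{\mathcal{B}}$-closed if and only if $\alpha\in\mathcal{B}$.
\end{proof}

\begin{prop}\label{prop:many}
Let $x\in R$ be nonzero, and let $y_n\in x^{-1}R\setminus R$, $n\in\N$, be such that the ideals $I_n:=(R:_Ry_n)$ are pairwise comaximal. For each $n$, let $M_n$ be a maximal ideal containing $I_n$. Then there is a separated family $\{(C_\alpha,z_\alpha)\}_{\alpha\in\mathcal{A}}$ such that $|\mathcal{A}|=\cc$ and, for every $\alpha$, we have $C_\alpha\subseteq x^{-1}R$ and
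\begin{equation}\label{eq:extra}
uC_\alpha\subseteq C_\alpha\text{ and }u\in M_nR_{M_n}\text{ for almost all }n\quad\Longrightarrow\quad uz_\alpha\in C_\alpha.
\end{equation}
In particular, $|\Star(R)|\geq2^{\cc}$.
\end{prop}
\begin{proof}
Write $R_n:=R_{M_n}$. Then $y_m\in R_n$ if and only if $m\neq n$. In particular,
\begin{equation}\label{eq:small}
u\in R_n\text{ and }uy_n\in R_n\quad\Longrightarrow\quad u\in M_nR_n.
\end{equation}
For $F\subseteq\N$, let $Y_F:=R+\sum_{n\in F}y_nR\subseteq x^{-1}R$. For an infinite set $E\subseteq\N$, let
\begin{equation*}
H_E:=\{u\in K\mid u\in M_nR_n\text{ for almost all }n\in E\}.
\end{equation*}
This is an $R$-module not containing $1$, so we can choose a maximal ideal $N_E\supseteq H_E\cap R$. Clearing denominators, we see that
\begin{equation}\label{eq:limit}
H_E\cap R_{N_E}\subseteq N_ER_{N_E}.
\end{equation}

Let $\mathcal{A}$ be a family of $\cc$ infinite subsets of $\N$, any two of which have finite intersection. Each $N_E$ contains at most one $I_n$, and $\cc$ has uncountable cofinality. After passing to a subfamily of cardinality $\cc$, we may therefore assume that:
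\begin{itemize}
\item either all the $N_E$, $E\in\mathcal{A}$, are divisorial, or none is;
\item there is an $m$ such that $I_n\nsubseteq N_E$ for all $n\neq m$ and all $E\in\mathcal{A}$.
\end{itemize}
We delete the index $m$ from $\N$ and from each $E$; this changes neither $H_E$ nor the statement to be proved. Now $N_E\neq M_n$ and $Y_F\subseteq R_{N_E}$ for all $n$, all $F\subseteq\N$ and all $E\in\mathcal{A}$.

\emph{Case 1: all the $N_E$ are divisorial.} Let $C_E:=Y_E$ and choose $z_E\in(R:N_E)\setminus R$. Then $z_E\notin R_{N_E}$, so $z_E\notin C_E$; on the other hand, $z_E\in R_N$ for every maximal ideal $N\neq N_E$. We claim that, for every $F\subseteq\N$,
\begin{equation}\label{eq:case1}
u\in Y_F\cap H_E\quad\Longrightarrow\quad uz_E\in Y_F.
\end{equation}
This can be checked locally. At $N\neq N_E$ it is clear. At $N_E$, we have $u\in N_ER_{N_E}$ by \eqref{eq:limit}, and thus $uz_E\in R_{N_E}$.

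Suppose that $E\cap F$ is finite and $uY_E\subseteq Y_F$. Then $u\in Y_F$. For $n\in E\setminus F$, both $u$ and $uy_n$ lie in $Y_F\subseteq R_n$, so $u\in H_E$ by \eqref{eq:small}. Hence $uz_E\in Y_F$. Taking $F=\emptyset$ gives $z_E\in C_E^v$, and taking $F\in\mathcal{A}\setminus\{E\}$ shows that the family is separated. Finally, \eqref{eq:extra} follows from \eqref{eq:case1} with $F=E$.

\emph{Case 2: no $N_E$ is divisorial.} Let $z_E:=1$ and
\begin{equation*}
B_E:=x^{-1}R\cap\bigcap_{n\in E}R_n,\qquad C_E:=N_EY_{\N\setminus E}+(B_E\cap H_E).
\end{equation*}
Then $N_E\subseteq C_E\subseteq B_E$; in particular, $1\in C_E^v$. If we had $1=w+h$ with $w\in N_EY_{\N\setminus E}\subseteq N_ER_{N_E}$ and $h\in H_E$, then $h$ would be a unit of $R_{N_E}$, against \eqref{eq:limit}. Thus $1\notin C_E$.

Let $E,F\in\mathcal{A}$, and suppose that $uC_E\subseteq C_F$. Then $uN_E\subseteq B_F$. Since $(R:N_E)=R$ and $N_ER_n=R_n$ for all $n$, it follows that $u\in B_F$. If $F=E$ and $u\in H_E$, we get $u\in C_E$, which proves \eqref{eq:extra}. If $F\neq E$, then for each $n\in F\setminus E$ we have $uN_Ey_n\subseteq C_F\subseteq R_n$, so $uy_n\in R_n$ and $u\in M_nR_n$ by \eqref{eq:small}. Hence $u\in B_F\cap H_F\subseteq C_F$, and the family is separated.
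\end{proof}

\begin{lemma}\label{lemma:sequence}
Let $\Theta$ be a complete and independent family of flat overrings, and let $x\in R\setminus\{0\}$ be a nonunit in infinitely many members of $\Theta$. Then there are $y_n$ and $M_n$ as in Proposition \ref{prop:many}, and distinct $T_n\in\Theta$, such that $T_n\subseteq R_{M_n}$ for every $n$.
\end{lemma}
\begin{proof}
We use two facts. By completeness, an ideal that survives in no member of $\Theta$ is equal to $R$. By flatness and independence, if $W$ is a nonzero $T$-submodule of $K$, with $T\in\Theta$, then $W\cap R$ survives in no member other than $T$.

For $y\in K$, let $\sigma(y):=\{T\in\Theta\mid y\notin T\}$. We claim that, if $\sigma(y)$ is infinite, there are $y',y''\in yR$ and $T\in\Theta$ such that
\begin{equation*}
y'\notin T,\quad y''\in T,\quad\sigma(y'')\text{ is infinite},\quad(R:_Ry')+(R:_Ry'')=R.
\end{equation*}
Choose distinct $T,S\in\sigma(y)$. The ideals $y^{-1}T\cap R$ and $y^{-1}S\cap R$ are comaximal, so $1=a+b$ with $a,b\in R$, $ay\in T$ and $by\in S$. Since $\sigma(y)\subseteq\sigma(ay)\cup\sigma(by)$, we may assume by symmetry that $\sigma(ay)$ is infinite. Let $y'':=ay$. The ideal $(R:_Ry'')$ does not survive in $T$, so it is comaximal with $y^{-1}T\cap R$. Thus there is an $f\in R$ with $1-f\in(R:_Ry'')$ and $fy\in T$. As $(R:_Rfy)T=T$ and $y\notin T$, there is an $h\in(R:_Rfy)$ such that $y':=hy\notin T$. Then $f\in(R:_Ry')$, and the claim is proved.

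We apply the claim repeatedly, starting from $y=x^{-1}$. At the $n$-th step we set $y_n:=y'$ and $T_n:=T$, and we continue with $y''$. All the later $y_m$ are multiples of this $y''$. Therefore the ideals $I_n=(R:_Ry_n)$ are pairwise comaximal and the $T_n$ are distinct. Since $y_n\notin T_n$, the ideal $I_nT_n\cap R$ is contained in a maximal ideal $M_n$. This $M_n$ survives in some member of $\Theta$, which can only be $T_n$.
\end{proof}

\begin{teor}\label{teor:gap}
Let $\Theta$ be a complete and independent family of flat overrings of $R$ that is not a Jaffard family. Then at least $2^{\cc}$ star operations on $R$ lie outside the image of $\rho_\Theta$, and each of them fails to be extendable to some member of $\Theta$.
\end{teor}
\begin{proof}
The family $\Theta$ is not locally finite. Take $x,y_n,M_n,T_n$ as in Lemma \ref{lemma:sequence}, and let $\{(C_\alpha,z_\alpha)\}_{\alpha\in\mathcal{A}}$ be the family given by Proposition \ref{prop:many}. By Lemma \ref{lemma:separated} and \eqref{eq:rholambda}, it is enough to show that no $\ast=\ast_{\mathcal{B}}$ is in the image of $\rho_\Theta$.

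Suppose that $\ast=\rho_\Theta((\sharp^{(T)})_T)$, and fix $\alpha\in\mathcal{B}$. As $z_\alpha\notin C_\alpha=C_\alpha^\ast$, there is a $T\in\Theta$ with $z_\alpha\notin(C_\alpha T)^{\sharp^{(T)}}$. Let $I:=C_\alpha T\cap x^{-2}R$. Then $C_\alpha\subseteq I$ and $IT=C_\alpha T$, so $z_\alpha\notin I^\ast$.

On the other hand, $C_\alpha\subseteq I$ implies that $z_\alpha\in I^v$ and that $z_\alpha\in I^{\gen{C_\beta}}$ for all $\beta\neq\alpha$. Suppose that $uI\subseteq C_\alpha$. For almost all $n$ we have $T_n\neq T$, hence $TR_{M_n}=K$ and $IR_{M_n}=x^{-2}R_{M_n}$. Since $C_\alpha\subseteq x^{-1}R$, for these $n$ we get $u\in xR_{M_n}\subseteq M_nR_{M_n}$. By \eqref{eq:extra}, $uz_\alpha\in C_\alpha$. Thus $z_\alpha\in I^{\gen{C_\alpha}}$ as well, and so $z_\alpha\in I^\ast$, a contradiction.
\end{proof}

The next corollary completes \cite[Corollary 5.5]{starloc}, and it shows that the bound $2^{\cc}$ is optimal.

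\begin{cor}
Let $R$ be one-dimensional, and let $\Theta:=\{R_M\mid M\in\Max(R)\}$. Then $\rho_\Theta$ is bijective if and only if $R$ has finite character. Otherwise, $|\Star(R)|\geq2^{\cc}$, with equality if $R$ is countable.
\end{cor}
\begin{proof}
The family $\Theta$ is complete and independent, so Theorems \ref{teor:converse} and \ref{teor:gap} apply. A countable domain has at most $\cc$ fractional ideals, and hence at most $2^{\cc}$ star operations.
\end{proof}

For instance, the ring of all algebraic integers has exactly $2^{\cc}$ star operations. So does every countable almost Dedekind domain that is not Dedekind, although each of its localizations at maximal ideals has only one.

\section{Application to domains with few star operations}
We now drop the family $\Theta$ from the data, and construct it from the $v$-operation. Let
\begin{equation*}
\Sigma:=\{M\in\Max(R)\mid I^v\nsubseteq IR_M\text{ for some }I\in\F(R)\}.
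\end{equation*}
The operations used in the first part of the next lemma are of the type considered in \cite[Proposition 2.7]{twostar}.

\begin{lemma}\label{lemma:sigma}
With this notation, the following hold.
\begin{enumerate}[(a)]
\item\label{lemma:sigma:a} $|\Star(R)|\geq2^{|\Sigma|}$.
\item\label{lemma:sigma:b} If $N\in\Max(R)\setminus\Sigma$, then $N$ is divisorial, and $(R:B)\nsubseteq N$ for every $B\in\F(R)$ with $R\subseteq B\subseteq R_N$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{lemma:sigma:a} For $\Delta\subseteq\Sigma$, consider the star operation $I\mapsto I^v\cap\bigcap_{N\in\Delta}IR_N$. Given $M\in\Sigma$, choose $I$ and $z\in I^v\setminus IR_M$, and put $C:=I+zM$. Then $z\in C^v$ and $z\in CR_N$ for every maximal ideal $N\neq M$. Moreover $z\notin CR_M$, because $1+MR_M$ consists of units. Hence $z$ lies in the closure of $C$ if and only if $M\notin\Delta$, and so the operation determines $\Delta$.

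\ref{lemma:sigma:b} We have $N^v\subseteq NR_N\cap R=N$. Choose $z\in(R:N)\setminus R$, so that $z\notin R_N$. If $(R:B)\subseteq N$, then $z\in B^v\subseteq BR_N=R_N$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:curves}
Let $N\in\Max(R)\setminus\Sigma$. If $N$ and a maximal ideal $M\neq N$ contain a common nonzero prime $P$, then $|\Star(R)|\geq\cc$.
\end{lemma}
\begin{proof}
Choose a nonzero $a\in P$, and let $B:=R_N\cap a^{-2}R$. By Lemma \ref{lemma:sigma}\ref{lemma:sigma:b}, the ideal $M(R:B)$ is not contained in $N$. Thus there is a $b\in M\setminus N$ with $bB\subseteq R$. For $k\geq3$, set
\begin{equation*}
C_k:=(a-b^k)R+b^{2k}R,\qquad z_k:=b^{k+1}.
\end{equation*}
By Lemma \ref{lemma:separated}, it suffices to show that these pairs form a separated family.

The ideal $C_k$ contains $a^2$ and $b^{2k}$, so $(R:C_k)\subseteq B$. Hence $b(R:C_k)\subseteq R$, and $z_k\in C_k^v$.

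Suppose that $z_k\in C_k$, say $b^{k+1}=r(a-b^k)+sb^{2k}$ with $r,s\in R$. The element $w:=r/b^k$ lies in $R_N$ and satisfies $aw=b+r-sb^k\in R$. Therefore $w\in B$, and $c:=bw\in R$. Multiplying $aw=b+wb^k-sb^k$ by $b$, we obtain
\begin{equation*}
ac=b^2(1+cb^{k-2}-sb^{k-1}).
\end{equation*}
The left-hand side is in $P$. However, $b\notin P$ because $b\notin N$, and the last factor is not in $P$ because it belongs to $1+M$. This contradiction shows that $z_k\notin C_k$.

Finally, let $j\neq k$ and $uC_k\subseteq C_j$. Then $u\in(R:C_k)$, so $t:=ub\in R$. Both $t(a-b^k)$ and $t(a-b^j)$ belong to $C_j$. With $m:=\min\{j,k\}$, it follows that $tb^m(1-b^{|j-k|})\in C_j$. Since $b$ is nilpotent modulo $C_j$, we get $tb^m\in C_j$, and thus $uz_k=tb^k\in C_j$.
\end{proof}

\begin{teor}\label{teor:few}
Let $R$ be an integral domain with $|\Star(R)|<\cc$. Then:
\begin{enumerate}[(a)]
\item\label{teor:few:a} $\Sigma$ is finite, and $R$ has finite character;
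\item\label{teor:few:b} the rings $R_N$, for $N\in\Max(R)\setminus\Sigma$, together with the semilocal ring $T_0:=\bigcap_{M\in\Sigma}R_M$ (to be omitted if $\Sigma=\emptyset$), form a Jaffard family;
\item\label{teor:few:c} each of these $R_N$ is divisorial and, if $\Sigma\neq\emptyset$, the map $\ast\mapsto\ast_{T_0}$ is an order isomorphism between $\Star(R)$ and $\Star(T_0)$.
\end{enumerate}
\end{teor}
\begin{proof}
\ref{teor:few:a} The set $\Sigma$ is finite by Lemma \ref{lemma:sigma}\ref{lemma:sigma:a}. Every maximal ideal outside $\Sigma$ is divisorial, hence of the form $(R:_Ry)$. If a nonzero $x\in R$ belonged to infinitely many of them, Proposition \ref{prop:many} would give $|\Star(R)|\geq2^{\cc}$.

\ref{teor:few:b} Since $\Sigma$ is finite, $T_0$ is the localization of $R$ at the complement of $\bigcup_{M\in\Sigma}M$. The family is thus a complete family of flat overrings, and it is locally finite by \ref{teor:few:a}. Let $N\notin\Sigma$. By Lemma \ref{lemma:curves}, for every maximal ideal $M\neq N$ the localization $R_NR_M$ has no nonzero primes, so it is equal to $K$. By flatness, $R_NT_0=\bigcap_{M\in\Sigma}R_NR_M=K$ too. Hence the family is independent.

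\ref{teor:few:c} The family in \ref{teor:few:b} is a splitting family. For $N\notin\Sigma$, Theorem \ref{teor:splitting} gives $(IR_N)^{v^{(R_N)}}=I^vR_N=IR_N$ for every $I$. Thus $R_N$ is divisorial, and all the factors in \eqref{eq:product} other than $\Star(T_0)$ are singletons.
\end{proof}

\begin{cor}
A domain has finitely many star operations if and only if it has a Jaffard family all of whose members are local divisorial domains, except for at most one, which is semilocal and has finitely many star operations.
\end{cor}
\begin{proof}
Necessity is Theorem \ref{teor:few}, and sufficiency follows from \eqref{eq:product}.
\end{proof}

\begin{cor}\label{cor:three}
Every domain with at most three star operations is $h$-local.
\end{cor}
\begin{proof}
By Lemma \ref{lemma:sigma}\ref{lemma:sigma:a}, $|\Sigma|\leq1$. Hence the Jaffard family of Theorem \ref{teor:few} is $\{R_M\mid M\in\Max(R)\}$.
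\end{proof}

We conclude by showing that neither bound can be relaxed.

\begin{ex}
The ring $\Z[X]$ has countably many fractional ideals, and so at most $\cc$ star operations. It does not have finite character, so it has exactly $\cc$ of them (see \cite{anderson} for earlier counts of this kind). Thus the strict inequality in Theorem \ref{teor:few} is needed.
\end{ex}

\begin{ex}
Let $V:=\Q[[X]]$, $P:=XV$ and $R:=D+P$, where $D:=\Z_{(2)}\cap\Z_{(3)}$. The prime $P$ lies in both maximal ideals $M$ and $N$ of $R$, so $R$ is not $h$-local. Up to multiplication by an element of $K$, every nonzero fractional ideal has the form $W+P$ for a nonzero $D$-submodule $W$ of $\Q$, and hence is one of $R$, $R_M$, $R_N$ and $V$. Since $R$ and $V=(R:P)$ are divisorial ideals, a star operation is determined by which of $R_M$ and $R_N$ it closes. Thus $|\Star(R)|\leq4$, and equality holds by Corollary \ref{cor:three}. In that corollary, therefore, three cannot be replaced by four.
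\end{ex}

\end{document}
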